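\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\sumf}{\sideset{}{^\flat}\sum}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Prime geodesics with holonomy]{The prime geodesic theorem with holonomy for the Picard manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count prime geodesics on the Picard manifold with norm at most $X$ and holonomy in an arbitrary arc $J$, with error term $O(X^{3/2+\epsilon}+|J|^{30/53}X^{3/2+1/53+\epsilon})$. This is optimal for $|J|\le X^{-1/30}$. With a smooth cut-off in the norm we obtain the optimal error term for every arc. For this purpose we prove the mean Lindel\"of bound for symmetric square $L$-functions over Gaussian integers in every rectangle of spectral parameters centred at the origin.
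\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma=\mathbf{PSL}(2,\Z[i])$ be the Picard group, acting on the hyperbolic space $\mathbf{H}^3$. A hyperbolic or loxodromic element $\gamma\in\Gamma$ has, up to sign, eigenvalues $w,w^{-1}$ with $|w|>1$. Its norm and its holonomy are
\[
N(\gamma)=|w|^2,\qquad \hol(\gamma)=2\arg w\in\R/2\pi\Z .
\]
For an arc $J\subset\R/2\pi\Z$, let $\pi_\Gamma(X;J)$ be the number of primitive conjugacy classes with $N(\gamma)\le X$ and $\hol(\gamma)\in J$. For the full circle we write $\pi_\Gamma(X)$. Sarnak \cite{Sa} showed that
\begin{equation}\label{sarnak}
\pi_\Gamma(X)=\Li(X^2)+O(X^{5/3+\epsilon}).
\end{equation}
After conditional work of Koyama \cite{Ko}, the exponent was lowered to $13/8$ in \cite{BCCFL}, to $67/42$ in \cite{BBCL}, to $376/237$ by Balkanova and Frolenkov \cite{BF}, to $242/153$ by Qi \cite{Qi}, and to $36/23$ by Li and Qi \cite{LQ}. Kaneko \cite{Ka1}, \cite{Ka2} replaced the subconvexity bound in these arguments by a moment estimate coming from the quadratic large sieve.\footnote{We refer to the 2026 versions of these preprints. An earlier version of \cite{Ka2}, since replaced, announced an exponent below $3/2$.} Balancing the sixth moment against Koyama's bound leads to the exponent $29/19$.

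These results say nothing about the holonomy. Its equidistribution was proved by Sarnak and Wakayama \cite{SW}. For compact manifolds, Dever and Mili\'cevi\'c \cite{DM} obtained the exponent $5/3$ uniformly in $J$. We prove the following.

\begin{thm}\label{thm:main}
For any $\epsilon>0$, uniformly for $X\ge2$ and all arcs $J$,
\begin{equation}\label{main}
\pi_\Gamma(X;J)=\frac{|J|}{2\pi}\Li(X^2)+O\left(X^{\frac32+\epsilon}+|J|^{\frac{30}{53}}X^{\frac32+\frac1{53}+\epsilon}\right).
\end{equation}
On the other hand, $\pi_\Gamma(X;\{0\})\gg X^{3/2-\epsilon}$ for large $X$.
\end{thm}

\begin{rem}
For $|J|\le X^{-1/30}$ the error term is $O(X^{3/2+\epsilon})$. Comparing the arcs $[0,\vartheta]$ and $(0,\vartheta]$, we see that the exponent $3/2$ cannot be lowered for any length $\vartheta<2\pi$. Formula \eqref{main} gives equidistribution in all arcs with $|J|\ge X^{-1/2+\epsilon}$. This range is also optimal, since a non-real trace has $|\hol(\gamma)|\gg N(\gamma)^{-1/2}$. For the full circle the exponent in \eqref{main} is $1.518\ldots$, while $29/19=1.526\ldots$, $36/23=1.565\ldots$ and $376/237=1.586\ldots$.
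\end{rem}

One would like to delete the second error term in \eqref{main}. We have not been able to do this with a sharp cut-off in the norm, but we can with a smooth one. Let $\gamma_0$ denote the primitive element underlying $\gamma$.

\begin{thm}\label{thm:smooth}
Fix $f\in C_c^\infty(0,\infty)$. Uniformly for all arcs $J$,
\[
\sum_{\{\gamma\}:\ \hol(\gamma)\in J}f\left(\frac{N(\gamma)}{X}\right)\log N(\gamma_0)=\frac{|J|}{2\pi}X^2\int_0^\infty xf(x)\,dx+O(X^{3/2+\epsilon}).
\]
\end{thm}

Detecting the holonomy requires all cuspidal representations $u_j$ occurring in $L^2(\Gamma\backslash\mathbf{PSL}(2,\C))$. They have spectral parameters $(r_j,p_j)\in\R\times\Z$ and harmonic weights $\alpha_j$. Maass forms on $\Gamma\backslash\mathbf{H}^3$ correspond to $p_j=0$. Both theorems rest on the following estimate.

\begin{thm}\label{thm:moment}
For any $\epsilon>0$ there is $A>0$ such that for $T,P\ge1$ and $\Re s=1/2$
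\begin{equation}\label{moment}
\sum_{|r_j|\le T,\ |p_j|\le P}\alpha_j|L(\sym^2u_j,s)|^2\ll|s|^ATP(T+P)^{2+\epsilon}.
\end{equation}
\end{thm}

For the terms with $p_j=0$, the bound $T^{11/3+\epsilon}$ was proved in \cite{BF} and the bound $T^{3+\epsilon}$ in \cite{LQ}. Qi \cite{Qi} proved \eqref{moment} for $T^{1/2}\le P\le T^2$ and suggested that it should hold for all $T$ and $P$. The thin rectangles are the ones that matter here, because they correspond to the edges of a sector. In the proof we pass from Kloosterman sums to the coefficients of Zagier $L$-series of discriminant $n^2-4l^2$, as in \cite{BF}. We then factor the discriminant and apply the quadratic large sieve, whose use for this moment goes back to Khan and Young \cite{KY} and to \cite{LQ}.

Following Bykovskii \cite{By}, Soundararajan and Young \cite{SY}, and \cite{BBCL}, we reduce Theorem \ref{thm:main} to an average of Zagier $L$-series over the Gaussian integers in a sector. We cut the sector into smooth polar boxes and truncate the series. The tail is estimated either spectrally, in the manner of Iwaniec \cite{Iw} and Luo and Sarnak \cite{LS}, or by the sixth moment, which is Kaneko's idea. The truncated series leads to short sums of Kloosterman sums. Along the circular edge these are twisted by a nonlinear phase. Two differencings remove the phase, and Deligne's theorem then gives more than Weil's bound. Differencing of trace functions appears in \cite{FKM} and \cite{FKMRRS}.

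Section \ref{sec:prelim} contains the notation and the results that we quote. Averages of Zagier $L$-series are estimated in Section \ref{sec:zagier}, and short sums of Kloosterman sums in Section \ref{sec:short}. We prove Theorem \ref{thm:moment} in Section \ref{sec:moment}, and Theorems \ref{thm:main} and \ref{thm:smooth} in Section \ref{sec:pgt}.

\section{Notation and preliminary results}\label{sec:prelim}

Let $\kk=\Q(i)$, with Dedekind zeta function $\zeta_\kk$. Summation variables are Gaussian integers, and a sum over $(q)$ runs over non-zero ideals. The letter $\varpi$ denotes a Gaussian prime. The symbol $\sum^\flat$ restricts a sum to squarefree $c\equiv1\pmod{(1+i)^3}$. The value of $\epsilon$ may change from line to line. A quantity is negligible if it is smaller than any prescribed power of the main parameter. We put
\[
e(x)=\exp(2\pi ix),\qquad e[z]=e(\Re z),\qquad \widehat G(z)=\int_\C G(x)e[xz]\,dx .
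\]
For $q\ne0$ we write $q=q_0q_1$, where $q_1$ is the product of the odd primes dividing $q$ exactly once. Then $q_0$ is powerful up to a factor $1+i$, so
\begin{equation}\label{q0}
\sum_{0<|q|^2\le Q}|q_0|\ll Q^{1+\epsilon}.
\end{equation}
The Kloosterman sum $S(m,n;q)=\sum_{aa^*\equiv1\,(q)}e[(ma+na^*)/q]$ satisfies Weil's bound (see \cite[\S2.2]{BBCL})
\begin{equation}\label{weil}
S(m,n;q)\ll|q|^{1+\epsilon}|(m,n,q)|.
\end{equation}
Let $\mathcal R$ be a rectangle centred at $0$ with sides $L_1,L_2$. Counting the multiples of each divisor of $q$ gives
\begin{equation}\label{gcd}
\sum_{0\ne k\in\mathcal R}|(k,q)|\ll|q|^\epsilon(L_1L_2+L_1+L_2).
\end{equation}

For $\delta=n^2-4l^2$ let
\[
\rho_q(\delta)=\#\{x\bmod2q:x^2\equiv\delta\bmod 4q\}=\#\{y\bmod q:y^2+ny+l^2\equiv0\bmod q\},
\]
\[
\eta_q(\delta)=\sum_{(d)\mid q}\mu(d)\rho_{q/d}(\delta),\qquad
\LL(s;\delta)=\frac{\zeta_\kk(2s)}{\zeta_\kk(s)}\sum_{(q)}\frac{\rho_q(\delta)}{|q|^{2s}}=\zeta_\kk(2s)\sum_{(q)}\frac{\eta_q(\delta)}{|q|^{2s}}.
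\]
Both $\rho_q$ and $\eta_q$ are multiplicative in $q$. For odd $\varpi$ we have $\eta_\varpi(\delta)=\left(\frac{\delta}{\varpi}\right)$. Counting square roots modulo $\varpi^j$ gives, with $v=\min(j,v_\varpi(\delta))$,
\begin{equation}\label{local}
\eta_{\varpi^j}(\delta)\ll|\varpi|^{2\lfloor v/2\rfloor},\qquad \eta_{\varpi^j}(\delta)=0\quad\text{if }j\ge2,\ \varpi\nmid2\delta .
\end{equation}
We need two identities:
\begin{gather}
\sum_{n\bmod q}\rho_q(n^2-4)e[-kn/q]=S(k,k;q),\label{id1}\\
\sum_{k\bmod q}S(k^2,l^2;q)e[kn/q]=|q|^2\eta_q(n^2-4l^2).\label{id2}
\end{gather}
For the first, solve $y^2+ny+1\equiv0$ for $n$. For the second, open the Kloosterman sum and replace $k$ by $a^*k$. The sum over $a$ becomes a Ramanujan sum with argument $k^2+nk+l^2$.

For $n\notin[-2,2]$ write $n=w_n+w_n^{-1}$ with $|w_n|>1$. Then $n^2-4$ is not a square. By the class number formula there is an absolute constant $C>0$ such that
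\begin{equation}\label{class}
\sum_{\{\gamma\}:\ \tr\gamma=\pm n}\frac{\log N(\gamma_0)}{m(\gamma)}=2C|n^2-4|\LL(1;n^2-4),
\end{equation}
where $m(\gamma)$ is the order of the torsion subgroup of the centralizer. See \cite{Sa}, \cite{Sz}, \cite{CWZ}; summed over $n$, this is \cite[Theorem 3.1]{BBCL}. We have $m(\gamma)\ll1$, and $m(\gamma)=1$ unless $\kk(w_n)$ is the eighth or the twelfth cyclotomic field.

Each quadratic extension $\mathbf K$ of $\kk$ satisfies
\begin{equation}\label{mult}
\#\{n:|n|^2\le X,\ \kk(w_n)=\mathbf K\}\ll\log X
\end{equation}
with an absolute constant. Indeed, if $n,n'$ give the same field and $1\le|w_n/w_{n'}|\le2$, then $w_n/w_{n'}+w_{n'}/w_n$ is a Gaussian integer of modulus at most $3$.

\begin{lem}\label{lem:sieve}
For $A,R\ge1$ and complex numbers $|x_a|\le1$ we have
\[
\sumf_{|c|^2\le R}\biggl|\sum_{0<|a|^2\le A}x_a\left(\frac ac\right)\biggr|^2\ll(AR)^\epsilon(A+R)A .
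\]
\end{lem}

\begin{proof}
For squarefree $a\equiv1\pmod{(1+i)^3}$ this follows from Onodera's version \cite{On} of Heath-Brown's large sieve \cite{HB}. In general, take out of $a$ a unit, a square and possibly a factor $1+i$, and use Minkowski's inequality.
\end{proof}

We choose the $u_j$ to be Hecke invariant, with real eigenvalues $\lambda_j(n)=\lambda_j(-n)$. There is no complementary series for $\Gamma$. In the notation of \cite{BM}, the parameters of $u_j$ are $(\nu,p)=(ir_j,p_j)$, and $\alpha_j=|c_{u_j}(1)|^2$. We have
\begin{equation}\label{rs}
L(\sym^2u_j,s)=\zeta_\kk(2s)\sum_{(k)}\frac{\lambda_j(k^2)}{|k|^{2s}}=\frac{\zeta_\kk(2s)}{\zeta_\kk(s)}\sum_{(k)}\frac{\lambda_j(k)^2}{|k|^{2s}}.
\end{equation}
This function is entire \cite{GJ}. Its product with
\[
\gamma_j(s)=\pi^{-3s}\Gamma(s)\Gamma(s+|p_j|+ir_j)\Gamma(s+|p_j|-ir_j)
\]
is invariant under $s\mapsto1-s$.

Write $w=e^{u+i\phi}$ and $\Delta=\partial_u^2+\partial_\phi^2$. Let $g$ be a smooth function on $\C^\times$ with $g(w)=g(-w)=g(w^{-1})$, all of whose derivatives in $u,\phi$ are $O(e^{-A|u|})$ for every $A$. Define $G$ and $h$ by
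\begin{equation}\label{ggh}
G(w+w^{-1})=g(w),\qquad h(r,p)=\int_\R\int_0^{2\pi}g(w)e^{-2i(ru-p\phi)}\,d\phi\,du .
\end{equation}

\begin{lem}\label{lem:kuz}
There are absolute constants $c_1,c_2\ne0$ such that for $mn\ne0$
\begin{multline*}
\sum_j\alpha_j\lambda_j(m)\lambda_j(n)h(r_j,p_j)+\sum_{p\in2\Z}\int_\R\alpha_{r,p}\lambda_{r,p}(m)\lambda_{r,p}(n)h(r,p)\,dr\\
=c_1\mathbf 1_{m=\pm n}\,\Delta g(1)+c_2\sum_{q\ne0}\frac{|mn|}{|q|^4}S(m,n;q)\,\widehat G\left(\frac{\sqrt{mn}}q\right).
\end{multline*}
Here $\lambda_{r,p}(n)\ll|n|^\epsilon$ are real divisor sums and $0\le\alpha_{r,p}\ll(1+|r|+|p|)^\epsilon$.
\end{lem}

\begin{proof}
This is the sum formula of Bruggeman and Motohashi \cite[Theorem 10.1]{BM}, in which $\alpha_{r,p}$ is a constant times the inverse square of the modulus of a Hecke $L$-function on the line $\Re s=1$. Up to constants, their diagonal term is $\sum_p\int h(r,p)(r^2+p^2)\,dr$. Their Bessel transform is the same integral against a kernel $\mathscr K_{ir,p}(2\pi z)$, where $z=\sqrt{mn}/q$. By \cite[Theorem 12.1]{BM} and Bessel's integral for $J_{2p}$,
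\[
\mathscr K_{ir,p}(2\pi z)=\frac1{\pi^2}\int_\R\int_0^{2\pi}e^{2i(ru-p\phi)}e[z(w+w^{-1})]\,d\phi\,du .
\]
By Fourier inversion, the two terms are multiples of $\Delta g(1)$ and of $\iint\Delta g(w)\,e[z(w+w^{-1})]\,d\phi\,du$. Moving $\Delta$ onto the exponential produces the factor $-4\pi^2|z|^2|w-w^{-1}|^2$. Finally, $|w-w^{-1}|^2$ is the Jacobian of the map $(u,\phi)\mapsto w+w^{-1}$.
\end{proof}

\section{Averages of Zagier $L$-series}\label{sec:zagier}

\begin{lem}\label{lem:bilinear}
Let $A,B\le R$. Let $|x_a|,|y_b|\le1$ be supported on $0<|a|^2\le A$ and $0<|b|^2\le B$. Then
\[
\sum_{0<|q|^2\le R}\biggl|\sum_{a\equiv b\,(4)}x_ay_b\,\eta_q(ab)\biggr|\ll R^{1+\epsilon}(AB)^{1/2}.
\]
\end{lem}

\begin{proof}
We have $\eta_q(ab)=\eta_{q_0}(ab)\bigl(\frac{ab}{q_1}\bigr)$. Fix $q_0$. Let $a_0$ be the largest divisor of $a$ composed of primes dividing $2q_0$. We sort $a$ according to $a\bmod4$, to $a_0$, and to the class of $a/a_0$ in $(\Z[i]/4q_0)^\times$ modulo squares. We sort $b$ in the same way. There are $O(R^\epsilon)$ pairs of classes, and $\eta_{q_0}(ab)$ is constant on each pair. Put $d_1=(a,q_0)$ and $d_2=(b,q_0)$. Since $\lfloor v/2\rfloor\le v-1$ for $v\ge1$, it follows from \eqref{local} that
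\[
\eta_{q_0}(ab)\ll R^\epsilon|d_1d_2|^2|\rad q_0|^{-2}.
\]
We have $|q_1|^2\le R/|d_i|^2$ for $i=1,2$. By Cauchy's inequality and Lemma \ref{lem:sieve}, applied to the variables $a/d_1$ and $b/d_2$, each pair of classes satisfies
\[
\sum_{q_1}\biggl|\sum_ax_a\Bigl(\frac a{q_1}\Bigr)\sum_by_b\Bigl(\frac b{q_1}\Bigr)\biggr|\ll\frac{R^{1+\epsilon}(AB)^{1/2}}{|d_1d_2|^2}.
\]
Finally, $\sum_{|q_0|^2\le R}|\rad q_0|^{-2}\ll R^\epsilon$ by Rankin's trick.
\end{proof}

Let $|n|\ge3$, and write $n^2-4$ as a squarefree number $d$ times a square. By \eqref{local},
\begin{equation}\label{factor}
\sum_{(q)}\frac{\rho_q(n^2-4)}{|q|^{2s}}=\zeta_\kk(s)H_n(s)\sumf_c\left(\frac dc\right)|c|^{-2s},
\end{equation}
where $H_n$ is an Euler product over the primes dividing $2(n^2-4)$. Each of its factors is $O_\epsilon(1)$ for $\Re s\ge1/2+\epsilon$, so that $H_n(s)\ll|n|^\epsilon$ there. Each factor is $\asymp1$ at $s=1$, because $\rho_q\ge0$. Up to factors of the same kind, the sum over $c$ is $L(s,\chi_d)/\zeta_\kk(2s)$. By Siegel's theorem,
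\begin{equation}\label{siegel}
|n|^{-\epsilon}\ll\LL(1;n^2-4)\ll|n|^\epsilon .
\end{equation}

Fix $V\in C_c^\infty(1,2)$ with $\int V(x)\,dx/x=1$, and put
\begin{equation}\label{LQ}
\LL_Q(n)=\frac{\zeta_\kk(2)}\pi\sum_{q\ne0}\frac{\rho_q(n^2-4)}{|q|^2}V\left(\frac{|q|^2}Q\right).
\end{equation}
Mellin inversion and the convexity bound on the line $\Re s=3/4$ give $\LL_Q(n)=\LL(1;n^2-4)+O(|n|Q^{-1/4})$. Hence for $1\le Q\le X$ and $|n|^2\ll X$,
\begin{equation}\label{tail}
\LL(1;n^2-4)-\LL_Q(n)=\sum_{M=Q,2Q,4Q,\ldots\le X^{10}}D_M(n)+O(X^{-2}),
\end{equation}
where $D_M=\LL_{2M}-\LL_M$. The function $D_M$ is given by \eqref{LQ} with $M$ in place of $Q$ and $U(x)=V(x/2)-V(x)$ in place of $V$. The Mellin transform $\widetilde U$ vanishes at $0$.

The next lemma is the Gaussian analogue of Kaneko's estimate \cite{Ka1}.

\begin{lem}\label{lem:sixth}
For $1\le Q\le X$ we have
\[
\sum_{9\le|n|^2\le8X}|\LL(1;n^2-4)-\LL_Q(n)|^6\ll X^\epsilon(1+X^2Q^{-3}).
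\]
\end{lem}

\begin{proof}
Express $D_M(n)$ by Mellin inversion. By the support of $U$ we may restrict the sum in \eqref{factor} to $|c|^2\le4M$. The zero of $\widetilde U$ cancels the pole of $\zeta_\kk$. Therefore
\[
D_M(n)\ll\frac{X^\epsilon}{M^{1/2}}\int_{(1/2+\epsilon)}\biggl|\,\sumf_{|c|^2\le4M}\left(\frac dc\right)|c|^{-2s}\biggr|\frac{|ds|}{|s|^2}.
\]
The cube of the inner sum has length $O(M^3)$ and coefficients $O(|c|^{-1})$. We have $|d|^2\ll X^2$, and each $d$ occurs $O(\log X)$ times by \eqref{mult}. Fix the unit and the power of $1+i$ in $d$. Then H\"older's inequality, quadratic reciprocity and Lemma \ref{lem:sieve} on dyadic ranges give
\[
\sum_n|D_M(n)|^6\ll X^\epsilon M^{-3}(X^2+M^3).
\]
It remains to use \eqref{tail}.
\end{proof}

\section{Short sums of Kloosterman sums}\label{sec:short}

For an odd prime $\varpi$ put $\KK_\varpi(x)=S(x^2,1;\varpi)/|\varpi|$. This function is real and bounded by $2$, and
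\begin{equation}\label{split}
S(x,x;\varpi)=|\varpi|\,\KK_\varpi(x)+|\varpi|^2\,\mathbf 1_{\varpi\mid x}.
\end{equation}

\begin{lem}\label{lem:deligne}
If $\varpi\nmid2h_1h_2$, then for every $m$, with an absolute constant,
\[
\sum_{x\bmod\varpi}\KK_\varpi(x)\KK_\varpi(x+h_1)\KK_\varpi(x+h_2)\KK_\varpi(x+h_1+h_2)\,e[mx/\varpi]\ll|\varpi| .
\]
\end{lem}

\begin{proof}
The normalized Kloosterman sheaf of rank two is lisse on $\mathbf G_m$ and pure of weight $0$. Its monodromy at $0$ is a single unipotent Jordan block, and its Swan conductor at $\infty$ is $1$ \cite[Theorem 4.1.1]{Katz}. Pull it back by $x\mapsto x^2$, and tensor the four translates with the Artin--Schreier sheaf of $e[mx/\varpi]$. We obtain a sheaf $\mathcal G$ of rank $16$, which is lisse and pure of weight $0$ on the complement $\mathcal U$ of the points $0,-h_1,-h_2,-h_1-h_2$ in the affine line. Its trace function on $\mathcal U$ is the summand.

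One of the four points occurs only once in this list: $0$ if $h_1+h_2\not\equiv0$, and $h_1$ otherwise. The monodromy of $\mathcal G$ at that point is unipotent, with all Jordan blocks of size two. Since $\mathcal G$ is geometrically semisimple \cite[3.4.1]{De}, a non-zero coinvariant would split off a block of size one. Thus $H^2_c(\overline{\mathcal U},\mathcal G)=0$. The dimension of $H^1_c$ is bounded by the Grothendieck--Ogg--Shafarevich formula, and its weights are at most $1$ by \cite[3.3.1]{De}. The trace formula gives the result.
\end{proof}

Let $K>0$ and $P\ge1$. We call a smooth function $W$ on $\C$ a $(K,P)$-weight if, in some rotated coordinates $(k_1,k_2)$, it is supported on $|k|\asymp K$, $|k_2|\ll K/P$, and $\partial_1^a\partial_2^bW\ll_{a,b}K^{-a}(P/K)^b$.

\begin{lem}\label{lem:vdc}
Let $c$ be odd and squarefree, and let $\KK(k)=\prod_{\varpi\mid c}\KK_\varpi(t_\varpi k)$ with $\varpi\nmid t_\varpi$. For a $(K,P)$-weight $W$, $\nu\in\R$ and $\xi\in\C$ we have
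\begin{multline*}
\sum_k\KK(k)W(k)e(\nu|k|)e[\xi k]\\
\ll|c|^\epsilon\frac{K^2}P\left\{\Bigl(\frac{P|c|}{K^2}\Bigr)^{1/4}+\Bigl(\frac{|\nu|}K\Bigr)^{1/3}+\Bigl(\frac PK\Bigr)^{1/4}+\frac1{|c|^{1/4}}\right\}+|c|^\epsilon K .
\end{multline*}
\end{lem}

\begin{proof}
Denote the sum by $\Sigma$ and its summand by $x(k)$. Let $M=K^2/P$, and let $H$ be a small constant times $\min((K/|\nu|)^{2/3},K/P)$. If $H<1$, the trivial bound $|c|^\epsilon(M+K)$ suffices. Otherwise apply van der Corput's inequality twice, with shifts $|h_1|\le H^{1/2}$ and $|h_2|\le H$. These are shorter than both sides of the supporting rectangle, so
\[
\Bigl|\frac\Sigma M\Bigr|^4\ll\frac{|c|^\epsilon}{H^2}+\frac1{H^3}\sum_{0<|h_1|\le H^{1/2}}\ \sum_{0<|h_2|\le H}\frac{|\mathcal C(h_1,h_2)|}M,
\]
where
\[
\mathcal C(h_1,h_2)=\sum_kx(k)\,\overline{x(k+h_1)x(k+h_2)}\,x(k+h_1+h_2).
\]
The linear phase cancels in $\mathcal C$. The remaining phase is a second difference of $\nu|k|$, and its derivatives of order $j$ are $O(|\nu h_1h_2|K^{-1-j})=O(K^{-j})$. Thus the archimedean factor in $\mathcal C$ is again a $(K,P)$-weight.

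Now apply Poisson summation modulo $c$. The Fourier transform is $O(M)$, and it decays rapidly once the dual variable leaves a rectangle with sides $|c|/K$ and $P|c|/K$. The complete sums are $O(|c|^{1+\epsilon}|(h_1h_2,c)|)$ by the Chinese remainder theorem and Lemma \ref{lem:deligne}. Hence
\[
\frac{\mathcal C(h_1,h_2)}M\ll|c|^\epsilon|(h_1,c)||(h_2,c)|\left(\frac1{|c|}+\frac PK+\frac{P|c|}{K^2}\right).
\]
We sum over $h_1,h_2$ using \eqref{gcd} and take fourth roots.
\end{proof}

\begin{thm}\label{thm:short}
Let $1\le P\le K$, let $W$ be a $(K,P)$-weight, and let $\nu\in\R$. For every $q\ne0$,
\begin{multline*}
\sum_kS(k,k;q)W(k)e(\nu|k|)\\
\ll|q_0||q|^{1+\epsilon}\frac{K^2}P\left\{\Bigl(\frac{P|q|}{K^2}\Bigr)^{1/4}+\Bigl(\frac{|\nu|}K\Bigr)^{1/3}+\Bigl(\frac PK\Bigr)^{1/4}+\frac1{|q|^{1/5}}\right\}.
\end{multline*}
\end{thm}

\begin{proof}
If $|q_0|\ge|q|^{1/5}$, use \eqref{weil} and \eqref{gcd}. Otherwise factor $S(k,k;q)$ by twisted multiplicativity. The factor of modulus $q_0$ is a sum of at most $|q_0|^2$ additive characters $e[\xi k]$. To the other factors we apply \eqref{split}. For each factorization $q_1=dc$ this gives a sum over the multiples of $d$, with coefficient $|d|^2|c|$. It is the sum of Lemma \ref{lem:vdc} with $K/|d|$ and $\nu|d|$ in place of $K$ and $\nu$. The total for this factorization is therefore $O(|q_0||q|^{1+\epsilon}K^2/P)$ times
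\[
\frac1{|d|}\left\{\Bigl(\frac{P|c||d|^2}{K^2}\Bigr)^{1/4}+\Bigl(\frac{|\nu||d|^2}K\Bigr)^{1/3}+\Bigl(\frac{P|d|}K\Bigr)^{1/4}+\frac1{|c|^{1/4}}\right\}+\frac PK .
\]
Each term is largest for $|d|=1$, and $|q_1|^{-1/4}\le|q|^{-1/5}$.
\end{proof}

\section{Proof of Theorem \ref{thm:moment}}\label{sec:moment}

Put $Z=T+P$. We deduce the theorem from the following estimate.

\begin{lem}\label{lem:poly}
Let $W$ be smooth and supported in $[1/2,2]$, and let $1\le K\le Z^{1+\epsilon}$. Then
\begin{equation}\label{poly}
\sum_{\substack{|r_j|\le T,\ |p_j|\le P\\ |r_j|+|p_j|\ge Z/4}}\alpha_j\biggl|\sum_k\lambda_j(k^2)W\Bigl(\frac{|k|}K\Bigr)\biggr|^2\ll TPZ^{2+O(\epsilon)}K^2 .
\end{equation}
The implied constant depends polynomially on finitely many derivatives of $W$.
\end{lem}

\begin{proof}
\emph{The test function.} Fix an even $f\in C_c^\infty(-1,1)$ such that $\int f(u)e^{2ixu}du$ is non-negative, and positive for $|x|\le1$. Let $g_0=TPf(Tu)f(P\phi)$ for $|\phi|\le\pi/2$, extended with period $\pi$ in $\phi$. Put $g=(-\Delta/Z^2)^mg_0$, where $m$ is large in terms of $\epsilon$, and define $G,h$ by \eqref{ggh}. Then $h\ge0$, and $h\gg1$ in the range of summation of \eqref{poly}. Moreover $G\ll TP$, and integration by parts in $u,\phi$ gives
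\begin{equation}\label{small}
\widehat G(z)\ll\bigl((1+|z|)/Z\bigr)^{2m}.
\end{equation}

By positivity we may insert $h$ and the continuous spectrum in \eqref{poly} and apply Lemma \ref{lem:kuz}. The diagonal term is $O(TPZ^2K^2)$. The other term is a multiple of
\[
\sum_{k,l}W\Bigl(\frac{|k|}K\Bigr)\overline W\Bigl(\frac{|l|}K\Bigr)\sum_{q\ne0}\frac{|kl|^2}{|q|^4}S(k^2,l^2;q)\,\widehat G\Bigl(\frac{kl}q\Bigr).
\]
Split the sum over $q$ smoothly into ranges $|q|^2\asymp Q$, and put $Y=Q^{1/2}/K^2$. By \eqref{weil} and \eqref{small}, the ranges with $Y>Z^{-1+\epsilon}$ contribute $O(1)$ in total. In the other ranges $KY\le Z^{2\epsilon}$, and so $Q\le K^2Z^{4\epsilon}$.

\emph{Poisson summation.} We sum over $k$ by Poisson's formula and use \eqref{id2}. The range $|q|^2\asymp Q$ becomes
\begin{equation}\label{offdiag}
K^2\sum_{|q|^2\asymp Q}\frac1{|q|^2}\sum_{l,n}\overline W\Bigl(\frac{|l|}K\Bigr)\eta_q(n^2-4l^2)\,G_y\Bigl(\frac nl\Bigr),\qquad y=\frac{|q|}{K|l|}\asymp Y.
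\end{equation}
Here
\[
G_y(x)=\int_\C G(x-yv)\kappa(v)\,dv,\qquad\widehat\kappa(z)=|z|^2W(|z|).
\]
Note that $\kappa$ is a Schwartz function and that all its moments vanish.

Put $x=n/l$, $a=n-2l$ and $b=n+2l$. Then $(a,b)$ runs over pairs with $a\equiv b\pmod4$. The terms with $|x|\ge5$ are negligible, so we may assume that $\max(|a|,|b|)\asymp K$. There are $O(K^2Z^{O(\epsilon)})$ pairs with $\min(|a|,|b|)\ll KYZ^\epsilon$. By \eqref{local} we have $\eta_q(ab)\ll|q|^\epsilon|q_0|$, even if $ab=0$. By \eqref{q0} these pairs contribute $O(TPK^4Z^{O(\epsilon)})$ to \eqref{offdiag}, which is admissible. By symmetry and a smooth dyadic partition, it remains to treat
\[
|a|\asymp K\beta^2,\qquad|b|\asymp K,\qquad YZ^\epsilon\le\beta^2\ll1 .
\]
In this range $|x-2|\asymp\beta^2$ and $|x+2|\asymp1$.

\emph{The weight function.} A point of this region in the support of $G$ has the form $x=\pm2\cosh(u+i\phi)$ with $|u|\le1/T$, $|\phi|\le1/P$ and $|u+i\phi|\asymp\beta$. Consequently $|\Im x|\ll|u\phi|\ll\beta/Z$, and the derivatives of $G$ of order $j$ are $O(TP(Z/\beta+\beta^{-2})^j)$. By Taylor's formula and the vanishing of the moments of $\kappa$, the function $G_y(x)$ is negligible unless
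\begin{equation}\label{beta}
\beta\le YZ^{1+\epsilon}.
\end{equation}
Assume \eqref{beta}. Then $G_y(x)$ is negligible unless $|\Im x|\ll YZ^\epsilon$.

Let $\partial_1,\partial_2$ be the derivatives in $\Re x$ and $\Im x$. We have
\[
\partial_1=\pm\frac{\sinh u\cos\phi\;\partial_u-\cosh u\sin\phi\;\partial_\phi}{2(\sinh^2u+\sin^2\phi)}.
\]
Thus $\beta^2\partial_1$ is a combination of $u\partial_u$ and $\phi\partial_\phi$. Its coefficients, and also the function $g/(TP)$, stay bounded under repeated application of these two operators. Hence $\partial_1^jG\ll TP\beta^{-2j}$. Putting the other derivatives on $\kappa$, we get
\begin{equation}\label{deriv}
(\beta^2\partial_1)^{j_1}(Y\partial_2)^{j_2}(y\partial_y)^{j_3}G_y(x)\ll TP .
\end{equation}

Write $\xi=a/b=e^{\sigma+i\vartheta}$. Then $|\xi|\asymp\beta^2$, $|1-\xi|\asymp1$, and
\[
x-2=\frac{4\xi}{1-\xi},\qquad\Im x=\frac{4e^\sigma\sin\vartheta}{|1-\xi|^2}.
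\]
Regard the weight in \eqref{offdiag} as a function of $\log|a|$, $\log|b|$, $\log|q|$ and $\vartheta$. Up to a negligible error it is supported on $|\sin\vartheta|\ll Z^\epsilon Y/\beta^2$. By \eqref{deriv} and the last display, each derivative in the first three variables costs a factor $O(Z^\epsilon)$, and each derivative in $\vartheta$ costs $O(\beta^2/Y)$. So its Fourier transform in these four variables has $L^1$-norm $O(TPZ^{O(\epsilon)})$.

This separates $a$, $b$ and $q$. We apply Lemma \ref{lem:bilinear} with $A\asymp K^2\beta^4$, $B\asymp K^2$ and $R\asymp K^2Z^{4\epsilon}$. By \eqref{beta}, the contribution to \eqref{offdiag} is
\[
\ll\frac{K^2}Q\,TPZ^{O(\epsilon)}K^4\beta^2=TPZ^{O(\epsilon)}K^2\frac{\beta^2}{Y^2}\ll TPZ^{2+O(\epsilon)}K^2 .\qedhere
\]
\end{proof}

Apart from $O(1)$ representations, the family in \eqref{moment} is covered by $O(\log Z)$ families as in \eqref{poly}, with parameters $\min(T,2^i)$ and $\min(P,2^i)$. Taking $K=1$ and $W$ supported near $1$, we obtain
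\begin{equation}\label{weyl}
\sum_{|r_j|\le T,\ |p_j|\le P}\alpha_j\ll TPZ^{2+\epsilon}.
\end{equation}
It also suffices to prove \eqref{moment} for the family in \eqref{poly}. By the approximate functional equation, for $\Re s=1/2$
\[
|L(\sym^2u_j,s)|\le\frac1\pi\biggl|\int_{(2)}\frac{\gamma_j(s+z)}{\gamma_j(s)}\zeta_\kk(2s+2z)\sum_{(k)}\frac{\lambda_j(k^2)}{|k|^{2s+2z}}\,e^{z^2}\frac{dz}z\biggr|.
\]
The quotient of gamma factors is $O((|s|^3Z^2)^{\Re z}e^{O(|z|)})$. Split the sum smoothly into ranges $|k|\asymp K$. For $K>Z^{1+\epsilon}$ we move the contour far to the right and get $O(|s|^A)$ in total. For the other $K$ we move it to $\Re z=\epsilon$ and apply Cauchy's inequality and Lemma \ref{lem:poly}. Together with \eqref{weyl} this proves Theorem \ref{thm:moment}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:smooth}}\label{sec:pgt}

Let $X$ be large and $1\le T,P\le X^{1/2}$. We say that a smooth function $G$ on $\C$ is of type $(X,T,P)$ if, in the coordinates $x=X^{1/2}e^{u+i\phi}$, it is supported on $|u|\le1/T$, $|\phi-\phi_0|\le1/P$ for some $\phi_0$, and $\partial_u^a\partial_\phi^bG\ll_{a,b}T^aP^b$. The area of the support and the number of lattice points in it are $O(X/TP)$. The transform $\widehat G(z)$ is negligible for $|z|>(T+P)X^{-1/2+\epsilon}$.

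For a parameter $X^{1/2}\le Q\le X$ we write
\[
E(G):=\sum_n\LL(1;n^2-4)G(n)-\widehat G(0)=E_1+E_2,
\]
\[
E_1=\sum_n\LL_Q(n)G(n)-\widehat G(0),\qquad E_2=\sum_n\bigl(\LL(1;n^2-4)-\LL_Q(n)\bigr)G(n).
\]

\begin{lem}\label{lem:E1}
We have
\begin{equation}\label{E1a}
X^{-\epsilon}E_1\ll X^{1/2}+(QT)^{1/2}P^{-1}.
\end{equation}
If $T\ge X^{1/3}$ and $P\le X^{1/25}$, then also
\begin{equation}\label{E1b}
X^{-\epsilon}E_1\ll X^{1/2}+\frac{X^{1/4}Q^{3/8}}{P^{3/4}}+\frac{X^{1/3}(QT)^{1/6}}P+\frac{Q^{2/5}T^{1/2}}P .
\end{equation}
\end{lem}

\begin{proof}
We suppress factors $X^\epsilon$. By Poisson summation and \eqref{id1},
\begin{equation}\label{poisson}
\sum_n\LL_Q(n)G(n)=\frac{\zeta_\kk(2)}\pi\sum_{q\ne0}\frac{V(|q|^2/Q)}{|q|^4}\sum_kS(k,k;q)\,\widehat G\Bigl(\frac kq\Bigr).
\end{equation}
We have $\sum_{q\ne0}S(0,0;q)|q|^{-4-2s}=4\zeta_\kk(1+s)/\zeta_\kk(2+s)$. So the term $k=0$ equals $\widehat G(0)(1+O(Q^{-1}))=\widehat G(0)+O(X^{1/2})$.

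Suppose that $P\ge T^{1/2}$. Then $G$ is a smooth bump function on a Euclidean rectangle with sides $\asymp X^{1/2}/T$ and $X^{1/2}/P$. Hence $\widehat G(k/q)\ll X/TP$, with rapid decay once $k$ leaves a centred rectangle with sides $T(Q/X)^{1/2}$ and $P(Q/X)^{1/2}$. By \eqref{weil} and \eqref{gcd}, the terms $k\ne0$ contribute
\[
\ll Q^{1/2}+X^{1/2}/\min(T,P).
\]
If $P<T^{1/2}$, we split $G$ into $O(T^{1/2}/P)$ functions of type $(X,T,T^{1/2})$ and apply this bound to each. This proves \eqref{E1a}.

For \eqref{E1b}, split the terms $k\ne0$ smoothly into ranges $|k|\asymp K$, and put $F=K(X/Q)^{1/2}$. We may assume that $F\le TX^\epsilon$. The ranges with $K\le P$ or $F\le T^{1/2}$ contribute, by \eqref{weil} and \eqref{gcd},
\[
\ll\frac X{TPQ^{1/2}}\Bigl(P^2+\frac{QT}X\Bigr)\ll X^{1/2}.
\]
In the other ranges $F\ge X^{1/6}\ge P^2X^{1/12}$. With $\nu=e^uX^{1/2}/|q|\asymp F/K$ we have
\[
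\widehat G\Bigl(\frac kq\Bigr)=X\int_{-1/T}^{1/T}e^{2u}\int_0^{2\pi}G(X^{1/2}e^{u+i\phi})\,e\bigl(\nu|k|\cos(\phi+\arg(k/q))\bigr)\,d\phi\,du .
\]
The stationary phase expansion of the inner integral proceeds in powers of $P^2/F$. Its terms involve the $\phi$-derivatives of $G$ at the two points $\phi\equiv-\arg(k/q)\pmod\pi$. Up to a negligible error, the inner integral times the cut-off in $k$ is therefore
\[
F^{-1/2}\sum_\pm W_\pm(k)e(\pm\nu|k|),
\]
where $W_\pm$ are $(K,P)$-weights, uniformly in $u$ and $q$.

We apply Theorem \ref{thm:short} and sum over $q$ by \eqref{q0}. Since $K\le X^\epsilon Q^{1/2}$, the third term in Theorem \ref{thm:short} is absorbed by the first. The result is
\[
\ll\frac{Q^{1/2}F^{3/2}}{TP}\left\{\Bigl(\frac{PX}{Q^{1/2}F^2}\Bigr)^{1/4}+\Bigl(\frac X{QF}\Bigr)^{1/3}+Q^{-1/10}\right\}.
\]
This increases with $F$, and $F=T$ gives \eqref{E1b}.
\end{proof}

\begin{lem}\label{lem:E2}
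We have
\begin{align}
X^{-\epsilon}E_2&\ll(X/TP)^{5/6}\bigl(1+X^{1/3}Q^{-1/2}\bigr),\label{E2a}\\
X^{-\epsilon}E_2&\ll X^{1/2}+(T+P)(X/Q)^{1/2}.\label{E2b}
\end{align}
\end{lem}

\begin{proof}
The first bound follows from H\"older's inequality and Lemma \ref{lem:sixth}.

For the second, by \eqref{tail} it suffices to estimate $\sum_nD_M(n)G(n)$ for $Q\le M\le X^{10}$. We may replace $G$ by its even part. Use \eqref{poisson} with $U,M$ in place of $V,Q$. Since $\widetilde U(0)=0$, the term $k=0$ is $O(X^{1+\epsilon}/M)$. In the other terms we insert a smooth dyadic partition of unity $\sum_\theta\psi(|k/q|/\theta)$. Put $F=\theta X^{1/2}$. Only the values with $\theta\gg X^{-5}$ and $F\ll(T+P)X^\epsilon$ matter. Define an even Schwartz function $G_s$ by
\[
\widehat{G_s}(z)=\widehat G(z)\,\psi(|z|/\theta)\,(|z|/\theta)^{2s}.
\]
By Mellin inversion, the piece belonging to $\theta$ is a multiple of
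\begin{equation}\label{piece}
\int_{(2)}\widetilde U(s)(M\theta^2)^s\sum_{k\ne0}\frac1{|k|^{2+2s}}\sum_{q\ne0}\frac{|k|^2}{|q|^4}S(k,k;q)\,\widehat{G_s}\Bigl(\frac kq\Bigr)\,ds .
\end{equation}
Let $g_s,h_s$ correspond to $G_s$ as in \eqref{ggh}. Below, all implied constants grow polynomially in $|s|$, which is harmless because $\widetilde U$ decays rapidly. We claim that
\begin{equation}\label{hbound}
h_s(r,p)\ll X^\epsilon\min(1,F^2)/(TP),
\end{equation}
and that $h_s$ is negligible and rapidly decreasing outside the rectangle
\begin{equation}\label{hsupp}
|r|\le X^\epsilon\min(T,1+F),\qquad|p|\le X^\epsilon\min(P,1+F).
\end{equation}

Indeed, with a radial Schwartz function $\kappa$ depending on $s$,
\[
g_s(w)=\int_\C G(x)\,\theta^2\kappa\bigl(\theta(w+w^{-1}-x)\bigr)\,dx .
\]
For $|x|\asymp X^{1/2}$, the kernel has $L^1$-norm $O(X^\epsilon\min(\theta^2,X^{-1}))$ with respect to $du\,d\phi$. This gives \eqref{hbound}. The kernel is negligible unless $\theta e^{|u|}\ll X^\epsilon(1+F)$, so each derivative in $u$ or $\phi$ costs $O(X^\epsilon(1+F))$. Integration by parts gives the restriction by $1+F$ in \eqref{hsupp}, which is all we need if $F\le X^\epsilon$.

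If $F>X^\epsilon$, we may replace $\theta^2\kappa(\theta v)$ by a smooth radial truncation $\kappa_1(v)$ to $|v|\le X^{1/2}/10$, with negligible error. For $|w|\ge1$ the function $g_s$ is then supported on $|w|\asymp X^{1/2}$, and
\[
g_s(w)=\int_\C G\bigl(w(1-v+w^{-2})\bigr)\,|w|^2\kappa_1(|w|v)\,dv .
\]
The factor $|w|^2\kappa_1(|w|v)$ does not depend on $\phi$, and its $u$-derivatives are bounded in $L^1(dv)$. The derivatives of $\log(1-v+w^{-2})$ in $u,\phi$ are $O(1/X)$. Hence $\partial_u^a\partial_\phi^bg_s\ll T^aP^b$, and the claim follows.

We now apply Lemma \ref{lem:kuz} with $m=n=k$ to the sum over $q$ in \eqref{piece}. There is no diagonal term, because $\Delta g_s$ is $|w-w^{-1}|^2$ times a smooth function. For the continuous spectrum we move the contour to $\Re s=\epsilon$ and obtain $O(X^\epsilon)$ from \eqref{hbound} and \eqref{hsupp}. For the discrete spectrum, the sum over $k$ is given by \eqref{rs} at the point $1+s$. Its pole is cancelled by $\widetilde U(0)=0$, so we may move to $\Re s=-1/2$. By Cauchy's inequality, Theorem \ref{thm:moment} and \eqref{weyl}, applied to the rectangle \eqref{hsupp}, this part is
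\[
\ll\frac{X^\epsilon}{M^{1/2}\theta}\cdot\frac{\min(1,F^2)}{TP}\cdot TP(1+F)^2\ll X^\epsilon F\Bigl(\frac XM\Bigr)^{1/2}.
\]
Summing over $\theta$ and $M$ gives \eqref{E2b}.
\end{proof}

\begin{lem}\label{lem:box}
If $G$ is of type $(X,T,P)$, then
\[
X^{-\epsilon}E(G)\ll X^{1/2}+X^{55/106}P^{-30/53}.
\]
The second term can be omitted if $T\le X^{1/3}$.
\end{lem}

\begin{proof}
If $P\ge T^{1/2}$, take $Q=X$. If $P<T^{1/2}$ and $T\le X^{1/3}$, take $Q=X^{2/3}$. In both cases \eqref{E1a} and \eqref{E2b} give $O(X^{1/2})$.

If $X^{1/25}<P<T^{1/2}$, take $Q=XP^2/T$. Then \eqref{E1a} gives $O(X^{1/2})$. For $T\le X^{9/25}$, so does \eqref{E2b}, since $T^{3/2}/P\le X^{1/2}$. For $T>X^{9/25}$, the right-hand side of \eqref{E2a} is
\[
(X/TP)^{5/6}+X^{2/3}T^{-1/3}P^{-11/6}\ll X^{1/2}.
\]

There remains the case $P\le X^{1/25}$, $T>X^{1/3}$. Put $P_0=\min(P,X^{1/30})$ and
\[
B=X^{55/106}P_0^{-30/53},\qquad T_0=X^{20/53}P_0^{-17/53},\qquad Q_0=X^{38/53}P_0^{26/53}.
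\]
Then $B=\max(X^{1/2},X^{55/106}P^{-30/53})$ and
\[
X^{1/4}Q_0^{3/8}P_0^{-3/4}=T_0(X/Q_0)^{1/2}=(X/T_0P_0)^{5/6}=B .
\]
Take $Q=Q_0\min(1,T_0/T)$. We have $X^{1/2}\le Q\le Q_0\le X$ and $QT\le X^{58/53}P_0^{9/53}$. The last three terms of \eqref{E1b} are at most
\[
B,\qquad X^{82/159}P_0^{-103/106}\le B,\qquad X^{29/53-1/20}\le X^{1/2}.
\]
For $T\le T_0$, \eqref{E2b} gives $O(B)$. For $T\ge T_0$ we use \eqref{E2a}. Both of its terms decrease with $T$, and at $T=T_0$ they are at most $B$ because $Q_0\ge X^{2/3}$.
\end{proof}

We can now prove Theorem \ref{thm:main}. Let $\Psi(X;J)$ be the sum of $\log N(\gamma_0)$ over all classes with $N(\gamma)\le X$ and $\hol(\gamma)\in J$. By \eqref{class}, \eqref{mult} and \eqref{siegel}, the classes with $m(\gamma)>1$ contribute $O(X^{1+\epsilon})$. Let
\[
\Omega=\{x\in\C:0<|x|^2\le X,\ 2\arg x\in J\},
\]
a union of two sectors of angle $|J|/2$. There are $O(X^{1/2})$ lattice points within distance $O(1)$ of their boundaries, and $|n-w_n|\le1$. Therefore
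\begin{equation}\label{psi}
\Psi(X;J)=C\sum_{n\in\Omega,\ |n|\ge3}|n|^2\LL(1;n^2-4)+O(X^{3/2+\epsilon}).
\end{equation}

On each sector take smooth partitions of unity in $\log|x|$ and in $\arg x$. In each variable, choose the length of every piece comparable to the minimum of $1$ and its distance from the endpoints. A product of two pieces, multiplied by $|x|^2/X$, satisfies the support and derivative conditions of type $(X',T,P)$ for some $X'\le X$ and $P\gg1/|J|$. We discard the products with $X'\ll1$ or $\max(T,P)>X'^{1/2}$. They are supported within distance $O(1)$ of the boundary, so this costs $O(X^{3/2+\epsilon})$ both in the sum and in the corresponding integral. To the remaining $O(\log^3X)$ products we apply Lemma \ref{lem:box}. Since $\int_\Omega|x|^2dx=|J|X^2/4$, we obtain
\[
\Psi(X;J)=\frac C4|J|X^2+O\bigl(X^{3/2+\epsilon}+|J|^{30/53}X^{161/106+\epsilon}\bigr).
\]
Comparison with \eqref{sarnak} shows that $C=1/\pi$. The imprimitive classes contribute $O(X^{1+\epsilon})$, and partial summation gives \eqref{main}.

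The rational integers $3\le n\le X^{1/2}$ are traces of classes with holonomy $0$ and norm at most $X$. By \eqref{class} and \eqref{siegel} they give $\Psi(X;\{0\})\gg X^{3/2-\epsilon}$. This implies the lower bound and completes the proof of Theorem \ref{thm:main}.

For Theorem \ref{thm:smooth}, formula \eqref{psi} holds with the weight $f(|n|^2/X)$ in place of the condition $|n|^2\le X$. The partition in $\log|x|$ then consists of $O(1)$ pieces with $T=1$, and the last assertion of Lemma \ref{lem:box} applies to every product.

\begin{thebibliography}{99}

\bibitem{BCCFL} O. Balkanova, D. Chatzakos, G. Cherubini, D. Frolenkov, N. Laaksonen, \emph{Prime geodesic theorem in the 3-dimensional hyperbolic space}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem{BF} O. Balkanova, D. Frolenkov, \emph{The second moment of symmetric square $L$-functions over Gaussian integers}, arXiv:2008.13399.

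\bibitem{BBCL} A. Balog, A. Bir\'o, G. Cherubini, N. Laaksonen, \emph{Bykovskii-type theorem for the Picard manifold}, Int. Math. Res. Not. (2022); arXiv:1911.01800.

\bibitem{BM} R. W. Bruggeman, Y. Motohashi, \emph{Sum formula for Kloosterman sums and fourth moment of the Dedekind zeta-function over the Gaussian number field}, Funct. Approx. Comment. Math. 31 (2003), 23--92.

\bibitem{By} V. A. Bykovskii, \emph{Density theorems and the mean value of arithmetic functions on short intervals}, Zap. Nauchn. Sem. POMI 212 (1994).

\bibitem{CWZ} G. Cherubini, H. Wu, G. Z\'abr\'adi, \emph{On Kuznetsov--Bykovskii's formula of counting prime geodesics}, Math. Z. 300 (2022).

\bibitem{De} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES 52 (1980).

\bibitem{DM} L. Dever, D. Mili\'cevi\'c, \emph{Ambient prime geodesic theorems on hyperbolic 3-manifolds}, Int. Math. Res. Not. (2023).

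\bibitem{FKM} \'E. Fouvry, E. Kowalski, Ph. Michel, \emph{An inverse theorem for Gowers norms of trace functions over $\mathbf F_p$}, Math. Proc. Cambridge Philos. Soc. 155 (2013).

\bibitem{FKMRRS} \'E. Fouvry, E. Kowalski, Ph. Michel, C. S. Raju, J. Rivat, K. Soundararajan, \emph{On short sums of trace functions}, Ann. Inst. Fourier 67 (2017).

\bibitem{GJ} S. Gelbart, H. Jacquet, \emph{A relation between automorphic representations of $GL(2)$ and $GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995), 235--275.

\bibitem{Iw} H. Iwaniec, \emph{Prime geodesic theorem}, J. Reine Angew. Math. 349 (1984).

\bibitem{Ka1} I. Kaneko, \emph{The prime geodesic theorem for the modular orbifold}, arXiv:2402.12133.

\bibitem{Ka2} I. Kaneko, \emph{The prime geodesic theorem for Bianchi orbifolds}, arXiv:2403.06626.

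\bibitem{Katz} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Stud. 116, Princeton, 1988.

\bibitem{KY} R. Khan, M. P. Young, \emph{Moments and hybrid subconvexity for symmetric-square $L$-functions}, J. Inst. Math. Jussieu 22 (2023).

\bibitem{Ko} S. Koyama, \emph{Prime geodesic theorem for the Picard manifold under the mean-Lindel\"of hypothesis}, Forum Math. 13 (2001).

\bibitem{LQ} C. Li, Z. Qi, \emph{Mean Lindel\"of hypothesis and prime geodesic theorem on Bianchi manifolds}, arXiv:2609.16181.

\bibitem{LS} W. Luo, P. Sarnak, \emph{Quantum ergodicity of eigenfunctions on $PSL_2(\Z)\backslash\mathbf H^2$}, Publ. Math. IH\'ES 81 (1995).

\bibitem{On} K. Onodera, \emph{Bound for the sum involving the Jacobi symbol in $\Z[i]$}, Funct. Approx. Comment. Math. 41 (2009).

\bibitem{Qi} Z. Qi, \emph{Symmetric square large sieve for $PSL_2(\Z[i])\backslash PSL_2(\C)$ and prime geodesic theorem for $PSL_2(\Z[i])\backslash\mathbf H^3$}, arXiv:2407.17959.

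\bibitem{Sa} P. Sarnak, \emph{The arithmetic and geometry of some hyperbolic three manifolds}, Acta Math. 151 (1983).

\bibitem{SW} P. Sarnak, M. Wakayama, \emph{Equidistribution of holonomy about closed geodesics}, Duke Math. J. 100 (1999).

\bibitem{SY} K. Soundararajan, M. P. Young, \emph{The prime geodesic theorem}, J. Reine Angew. Math. 676 (2013).

\bibitem{Sz} J. Szmidt, \emph{The Selberg trace formula for the Picard group $SL(2,\Z[i])$}, Acta Arith. 42 (1983).

\end{thebibliography}

\end{document}
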